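\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matCP}{\mathbb{CP}}
\newcommand{\calF}{\mathcal{F}}

\title{Vertices and Euler characteristic\\ of triangulated $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a triangulation of a closed $4$-manifold $M$ with $n$ pentachora has at most $n/2+\max\{4,\chi(M)+1\}$ vertices. This proves a conjecture of Spreer and Tobin for every $M$ with $\chi(M)\leqslant 3$, and determines the largest number of vertices of a triangulated $4$-sphere. We also show that $13n\geqslant 22\chi(M)-32$ for every $M$, so that a $K3$ surface needs at least $40$ pentachora. In every even dimension, we prove the conjecture for triangulations whose vertices have even degree.
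\end{abstract}

\section{Introduction}\label{intro:sec}

The \emph{complexity} $c(M)$ of a closed connected PL $4$-manifold $M$ is the least number of pentachora ($4$-simplices) needed to triangulate it, where several gluings between two pentachora, and gluings of a pentachoron to itself, are allowed. Lower bounds for $c(M)$ are scarce. The main difficulty is that a small triangulation may have many vertices, and it is not known how many. In this paper we bound both the number of vertices and the Euler characteristic in terms of the number of pentachora.

\paragraph{Known results on closed manifolds}
Let a closed $d$-manifold be triangulated with $n$ simplices of dimension $d$, and let $f_i$ be the number of $i$-dimensional faces. Spreer and Tobin~\cite{ST1} found the sharp upper bound for $f_0$ when $d$ is odd. For even $d$ they conjectured that
\begin{equation}\label{conj:eqn}
f_0\leqslant n/2+d,
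\end{equation}
and they proved it under a condition on the dual graph. For triangulations with embedded simplices the inequality is classical; for spheres it follows from~\cite{Sta}. In the general setting we know of no proof even for $S^4$.

The interest of~(\ref{conj:eqn}) comes from complexity. The connected sums of copies of $\pm\matCP^2$, and those of copies of $S^2\times S^2$, have triangulations with $2b_2+2$ pentachora~\cite{ST2}. Burke and, independently, Spreer and Tobin conjectured that these are minimal, and~(\ref{conj:eqn}) would give $c(M)\geqslant 2b_2(M)$ for simply connected $M$~\cite{ST1}. The computer census~\cite{BBS} reaches $n=6$. The best unconditional bound we are aware of is $5n\geqslant 6\chi(M)-18$, which follows from Proposition~\ref{euler:prop} below and the obvious inequalities $f_0\leqslant n+4$ and $f_1\geqslant f_0-1$.

\paragraph{Main statement}
The \emph{degree} of a vertex is the number of top-dimensional simplices in its link.

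\begin{teo}\label{main:teo}
Consider a triangulation of a closed connected $d$-manifold $M$, orientable or not, with $n$ simplices of dimension $d$.
\begin{itemize}
\item[(a)] If $d=4$, then $f_0\leqslant n/2+\max\{4,\chi(M)+1\}$. In particular~{\rm(\ref{conj:eqn})} holds whenever $\chi(M)\leqslant 3$. For every even $n\geqslant2$, the largest value of $f_0$ for $S^4$ is exactly $n/2+4$.
\item[(b)] If $d=4$, then $13n\geqslant 22\chi(M)-32$.
\item[(c)] If $d\geqslant 4$ is even and exactly $\nu$ vertices have odd degree, then $f_0\leqslant (n+\nu)/2+d$.
\end{itemize}
\end{teo}

Part (a) covers $S^4$, $\matCP^2$, the rational homology spheres and all mapping tori. Part (b) raises the coefficient of $\chi$ in the lower bound from $6/5$ to $22/13$, see Table~\ref{values:tab}. For a $K3$ surface it gives $c\geqslant 40$, while $54$ pentachora suffice for the standard PL structure~\cite{Bu}. No computer is used.

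We fall short of the two conjectures in their full generality. We do not decide~(\ref{conj:eqn}) for arbitrary triangulations when $d=4$ and $\chi\geqslant4$, or when $d\geqslant 6$, and (b) does not reach the coefficient $2$.

\begin{table}
\begin{center}
\begin{tabular}{r|c|c|c|c|c}
$b_2$ & $1$ & $2$ & $10$ & $22$ & $100$\\ \hline\hline
from $5n\geqslant6\chi-18$ & $2$ & $2$ & $12$ & $26$ & $120$\\ \hline
from Theorem~\ref{main:teo} & $\mathbf{4}$ & $\mathbf{6}$ & $\mathbf{18}$ & $\mathbf{40}$ & $\mathbf{172}$\\ \hline
$2b_2+2$ & $4$ & $6$ & $22$ & $46$ & $202$
\end{tabular}
\end{center}
\caption{Lower bounds for the complexity of a simply connected $4$-manifold, rounded up to a positive even number.}
\label{values:tab}
\end{table}

\paragraph{Definition of triangulation}
A \emph{triangulation} is obtained from $n$ simplices by gluing their facets in pairs along affine maps. As usual, no face may be identified with itself by a map other than the identity, and the link of every face must be a sphere. For even $d$ the number $n$ is even, because $(d+1)n=2f_{d-1}$.

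Let $d=4$. The cells dual to the faces of positive dimension form a spine of the punctured manifold. Its $1$-skeleton is the \emph{dual graph} $\Gamma$. We call the vertices of $\Gamma$ \emph{nodes} and identify them with the pentachora. A node has five \emph{legs}, one for each facet, and ten \emph{corners}, one for each pair of legs. The corner between two legs stands for the triangle shared by the two facets. Each leg thus carries four \emph{ends} of corners, and the gluings match these ends. In this way the corners join up into $f_2$ closed \emph{curves}, the boundaries of the $2$-cells of the spine.

\paragraph{Sketch of the proof}
Our argument has points in common with the one by which Amendola and Martelli~\cite{AM} classified the non-orientable $3$-manifolds of small complexity. They observed that a mod $2$ cycle in a standard spine is a closed surface, and used its Euler characteristic to count the vertices and faces it consumes. They then cut the spine into pieces simple enough to be listed by hand. Our steps are the following.
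\begin{itemize}
\item[(1)] A mod $2$ count on the closed hypersurfaces lying in the spine gives (c).
\item[(2)] The Euler characteristic of the closed surfaces dual to the edges reduces (a) and (b) to upper bounds on numbers of curves. It also counts exactly the triangles having at least two distinct vertices.
\item[(3)] We cut $\Gamma$ at its separating nodes, and count the curves in each piece through their highest and lowest points.
\item[(4)] We examine by hand the nineteen ways in which pieces can be attached to a node.
\end{itemize}
The orderings in step (3) are due to Lempel, Even and Cederbaum~\cite{LEC}. Counting vertices along an ordering of the dual graph is in the spirit of~\cite{ST1}. Steps (1) and (2) occupy the rest of this section, and step (3) is carried out in Section~\ref{sweeps:sec}. The theorem is deduced in Section~\ref{end:sec} from two lemmas, which are proved in Section~\ref{lemmas:sec}.

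\paragraph{First part of the proof}
We begin in arbitrary even dimension.

\begin{proof}[Proof of Theorem~\ref{main:teo}(c)]
For a vertex $u$, let $s_u\in\matZ_2^n$ record how many times, mod $2$, each $d$-simplex contains $u$. We use the standard bilinear form on $\matZ_2^n$. Clearly $s_u\cdot s_u$ is the degree of $u$ mod $2$. If $u\neq v$, then $s_u\cdot s_v$ counts the $(d-2)$-simplices in the links of the edges joining $u$ and $v$. These simplices have $d-1$ facets each, glued in pairs, and $d-1$ is odd. Hence $s_u\cdot s_v=0$.

The form therefore has rank $\nu$ on the span $W$ of the vectors $s_u$. Its radical lies in $W^\perp$, so $\dim W-\nu\leqslant n-\dim W$.

A linear relation among the $s_u$ is a $\matZ_2$-valued function on the vertices whose sum over each $d$-simplex vanishes. Its values on one simplex determine those on any adjacent simplex, and hence all of them. So the relations form a space of dimension at most $d$, and $f_0-d\leqslant\dim W\leqslant(n+\nu)/2$.
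\end{proof}

From now on $d=4$ and $\chi=\chi(M)$. A triangle or a facet is \emph{pure} if all its vertices are the same vertex of the triangulation. We use the same word for the corners and the curve of a pure triangle. Let $p$ be the number of pure triangles, and $q$ the number of triangles with three distinct vertices. Let $e$ be the number of edges with distinct endpoints, and put $\ell=f_1-e$. For a pentachoron $\sigma$, let $a(\sigma)$ be the number of its ten edges that have distinct endpoints in the triangulation.

\begin{prop}\label{euler:prop}
We have $3f_2=2f_1+5n$ and $f_2-p=e-\frac q2+\frac14\sum_\sigma a(\sigma)$. Moreover
\begin{align}
f_0&=\chi+\tfrac12f_2-n,\label{vert:eqn}\\
\tfrac{11}2\chi+\tfrac34n&=p+\tfrac14\sum_\sigma a(\sigma)+\Big(\tfrac{11}2f_0-\tfrac32e-\tfrac52\ell-\tfrac12q\Big).\label{chi:eqn}
\end{align}
\end{prop}

\begin{proof}
The link of an edge is a $2$-sphere. If it has $V$ vertices and $F$ triangles, then $V-F/2=2$. Summing over all edges gives $3f_2-5n=2f_1$. Summing over the edges with distinct endpoints gives
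\[
2(f_2-p-q)+3q-\tfrac12\sum_\sigma a(\sigma)=2e .
\]
Now $\chi=f_0-f_1+f_2-\frac32n$. With the first relation, this yields~(\ref{vert:eqn}) and $\frac{11}2\chi+\frac34n=f_2+\frac{11}2f_0-\frac52f_1$. Substituting the second relation gives~(\ref{chi:eqn}).
\end{proof}

By~(\ref{vert:eqn}), bounding the vertices amounts to bounding the curves. We will prove the following in Section~\ref{lemmas:sec}.

\begin{lemma}\label{faces:lem}
We have $f_2\leqslant 3n+4$. If $\Gamma$ has a loop or a separating node, then $f_2\leqslant 3n+3$.
\end{lemma}

For edge-coloured graphs the first inequality is the basic bound of coloured tensor models~\cite{GR}. Related bounds for uncoloured graphs of other valences, after certain subgraphs are removed, are proved in~\cite{CH}. Here all gluings are allowed.

\section{Branches and sweeps}\label{sweeps:sec}

\paragraph{Branches}
The \emph{blocks} of $\Gamma$ are its loops, its bridges, and its maximal $2$-connected loopless subgraphs. Two nodes joined by several edges count as $2$-connected. Fix a node as the \emph{root}, and call \emph{base} of a block its node nearest to the root. Every node $\sigma$ other than the root lies in exactly one block not based at $\sigma$. The legs of $\sigma$ in that block are its \emph{main legs}, and $m=m(\sigma)$ is their number. For the root we put $m=0$.

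A \emph{branch} at $\sigma$ is a block based at $\sigma$ together with everything hanging from its other nodes. We do not count $\sigma$ among the nodes of the branch, so a loop is a branch with no nodes. The \emph{size} $k$ of a branch is the number of legs of $\sigma$ in it, and $k=1$ exactly when its block is a bridge. The \emph{type} of $\sigma$ is the list $(k_1,\ldots,k_j)$ of the sizes of its branches, a partition of $5-m$.

\paragraph{Arcs}
A curve that leaves $\sigma$ through a branch comes back through the same branch. A branch of size $k$ therefore joins its $4k$ ends in pairs, by $2k$ \emph{arcs of the branch}. Likewise $\sigma$ and its branches together join the $4m$ ends of the main legs in pairs, by $2m$ \emph{arcs of $\sigma$}. Let $c(\sigma)$ be the number of curves that pass through $\sigma$ and use no main leg of $\sigma$.

\begin{prop}\label{closed:prop}
We have
\[
c(\sigma)\leqslant\sum_i\binom{k_i}2+\Big\lfloor\frac12\sum_{i<i'}k_ik_{i'}\Big\rfloor .
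\]
Moreover $c\leqslant1$ for the type $(1,1,1,1)$ and $c\leqslant3$ for the type $(1,1,1,1,1)$. For the type $(1,1,1)$, if $c=1$ then every arc of $\sigma$ goes from one main leg to the other.
\end{prop}

\begin{proof}
A curve counted by $c(\sigma)$ contains either a corner of $\sigma$ between two legs of the same branch, or at least two corners between different branches. This proves the formula.

Suppose that all the branches have size $1$. Two legs have only one corner between them, so each such curve contains at least three corners of $\sigma$. This settles the type $(1,1,1,1,1)$. For the type $(1,1,1,1)$ there are six corners between branches. Each of the two arcs of $\sigma$ uses at least one of them, so at most four are left.

For the type $(1,1,1)$ with $c=1$, the curve uses all three corners between branches. Each branch must then pair its two remaining ends, which lead to the two main legs.
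\end{proof}

The resulting bounds are listed in Table~\ref{types:tab}.

\begin{table}
\begin{center}
\begin{tabular}{c|l|c|r|r}
$m$ & type & $c\leqslant$ & A & B\\ \hline\hline
$5$ & $\emptyset$ & $0$ & $-3$ & $-4$\\ \hline
$4$ & $(1)$ & $0$ & $-3$ & $-3$\\ \hline
$3$ & $(2)$ & $1$ & $-2$ & $-3$\\
 & $(1,1)$ & $0$ & $-3$ & $-2$\\ \hline
$2$ & $(3)$ & $3$ & $-2$ & $-2$\\
 & $(2,1)$ & $2$ & $-1$ & $-1$\\
 & $(1,1,1)$ & $1$ & $-2$ & $0$\\ \hline
$1$ & $(4)$ & $6$ & $0$ & $0$\\
 & $(3,1)$ & $4$ & $-1$ & $0$\\
 & $(2,2)$ & $4$ & $1$ & $0$\\
 & $(2,1,1)$ & $3$ & $0$ & $1$\\
 & $(1,1,1,1)$ & $1$ & $-2$ & $1$\\ \hline
$0$ & $(5)$ & $10$ & $4$ & $3$\\
 & $(4,1)$ & $8$ & $2$ & $3$\\
 & $(3,2)$ & $7$ & $2$ & $2$\\
 & $(3,1,1)$ & $6$ & $1$ & $3$\\
 & $(2,2,1)$ & $6$ & $3$ & $3$\\
 & $(2,1,1,1)$ & $5$ & $2$ & $4$\\
 & $(1,1,1,1,1)$ & $3$ & $0$ & $4$
\end{tabular}
\end{center}
\caption{The types of nodes. Column A is the bound for $c+\sum x_{k_i}-3$, where $(x_1,\ldots,x_5)=(0,0,-2,-3,-3)$. Column B is the bound for $c+\sum(2-k_i)-4$.}
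\label{types:tab}
\end{table}

\paragraph{Sweeps}
We use the following result of~\cite{LEC}. Given two nodes $s\neq s'$ of a $2$-connected graph, the nodes can be ordered from $s$ to $s'$ so that every other node has an earlier and a later neighbour. (If $s$ and $s'$ are not adjacent, first add an edge between them.)

Let $B$ be a $2$-connected block with base $\beta$. A \emph{sweep} of $B$ is an ordering of its nodes other than $\beta$, together with a choice, for each edge of $B$ at $\beta$, of whether it ends \emph{below} or \emph{above} all of them. Each main leg of these nodes is then \emph{lower} or \emph{upper}, according to where it leads. A node is \emph{two-sided} if it has main legs of both kinds. Applying the result above with $s'=\beta$ gives two kinds of sweeps.
\begin{itemize}
\item[(I)] Take any $s\neq\beta$, and let all the edges at $\beta$ end above. Then $s$ has only upper main legs, and all other nodes are two-sided.
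\item[(II)] Take $s$ adjacent to $\beta$. Let one edge from $s$ to $\beta$ end below, and all the other edges at $\beta$ above. Then all nodes are two-sided.
\end{itemize}

\paragraph{Turns}
An arc of $\sigma$ is a \emph{turn} if its two ends lie on lower legs, or both on upper legs. Let $t(\sigma)$ be the number of turns. Each corner between a lower and an upper leg is an arc that is not a turn. The number of arcs that are not turns is even, because the lower legs carry an even number of ends. Hence, at a two-sided node,
\begin{equation}\label{turns:eqn}
t(\sigma)/2\ \leqslant\ 1,\ 2,\ 2,\ 3\qquad\text{for}\qquad m=2,\ 3,\ 4,\ 5 .
\end{equation}
For $m=5$, equality requires one leg on one side and four on the other.

\paragraph{Counting curves}
Let $\calF$ be either the family of all curves or that of the pure curves. In the second case, $c$ and $t$ will count only pure curves and pure arcs, and the bounds above still hold. Give each node a weight $w(\sigma)$. For a branch $Z$, let $X(Z)$ be the number of curves of $\calF$ that visit only nodes of $Z$, plus the sum of the weights of these nodes. For a node $\sigma$ with branches $Z_1,\ldots,Z_j$, put
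\[
y(\sigma)=c(\sigma)+w(\sigma)+X(Z_1)+\cdots+X(Z_j).
\]
Then $y(\mathrm{root})=|\calF|+\sum_\sigma w(\sigma)$. A loop has $X=0$. A branch of size $1$ has $X=y(\rho)$, where $\rho$ is the node across the bridge.

\begin{prop}\label{sweep:prop}
Let $Z$ be a branch whose block $B$ is $2$-connected with base $\beta$, and fix a sweep of $B$. Let $z$ be the number of arcs of $Z$, belonging to curves of $\calF$, whose two ends are both above or both below. Then
\[
X(Z)\leqslant\sum_{\sigma\in B,\ \sigma\neq\beta}\Big(y(\sigma)+\frac{t(\sigma)}2\Big)-\frac z2 .
\]
\end{prop}

\begin{proof}
The sum of the terms $y(\sigma)$ accounts for everything except the curves that use an edge of $B$ and avoid $\beta$. Such a curve is made of arcs of nodes of $B$, joined by edges of $B$. It has a turn at its highest node and another at its lowest. Similarly, each of the $z$ arcs contains at least one turn. No turn is counted twice.
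\end{proof}

\section{End of the proof}\label{end:sec}

We now prove parts (a) and (b) of Theorem~\ref{main:teo}.

\paragraph{If $\Gamma$ is $2$-connected and has no loops}
Order all the nodes as in~\cite{LEC}. Suppose that $\sigma$ is the earliest node containing a vertex $u$, and that $\sigma$ is not the initial node. A facet of $\sigma$ glued to an earlier node cannot contain $u$. So there is exactly one such facet, and $u$ is opposite to it. The symmetric statement holds for the latest node containing $u$.

A node with five legs cannot have exactly one earlier and exactly one later leg. At most five vertices lie in the initial node, and at most five in the final one. Therefore $2(f_0-5)\leqslant n-2$, that is, $f_0\leqslant n/2+4$.

\paragraph{If $\Gamma$ has a loop or a separating node}
Lemma~\ref{faces:lem} and~(\ref{vert:eqn}) give $f_0\leqslant n/2+\chi+3/2$. Since $n$ is even, $f_0\leqslant n/2+\chi+1$.

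\paragraph{Examples of spheres with many vertices}
The double of a pentachoron is a $4$-sphere with $n=2$ and $f_0=5$. Two pentachora glued by the identity along four facets form a ball with one interior vertex. Inserting this ball along a facet adds two pentachora and one vertex, and does not change the manifold. So $n/2+4$ is attained for every even $n\geqslant2$, and (a) is proved.

\paragraph{Distributing the vertices among the nodes}
To prove (b), we bound the term in parentheses in~(\ref{chi:eqn}). The \emph{shape} of a node is the partition of $5$ given by the multiplicities with which the vertices of the triangulation occur in it. We write shapes in square brackets.

Fix a root, and a sweep of kind (II) in every $2$-connected block. Choose two linear orders on the nodes of $\Gamma$, in both of which the base of each block precedes the other nodes of that block. In the \emph{ascending} order the remaining nodes of each block follow its sweep, and in the \emph{descending} order they follow it backwards.

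In either order, say that $\sigma$ \emph{introduces} a vertex $u$ if $\sigma$ is not the root and is the earliest node containing $u$. As above, $u$ then occurs once in $\sigma$ and is opposite to the only leg leading to an earlier node. If $m=1$, this is the main leg. If $m\geqslant2$, it is the only lower leg for the ascending order, and the only upper leg for the descending order.

Fix one of the two orders, and list the vertices by first appearance. Assign each edge with distinct endpoints, and each triangle with three distinct vertices, to its latest vertex. Suppose that the node introducing $u$ contains $r$ other distinct vertices. They all precede $u$, so $u$ receives at least $r$ edges and $\binom r2$ triangles. Its contribution to the term in parentheses in~(\ref{chi:eqn}) is thus at most
\[
\tfrac{11}2-\tfrac32r-\tfrac12\tbinom r2 .
\]
This is $4$ for $r=1$, it is $2$ for $r=2$, and it is negative for $r=3,4$.

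The $j$ distinct vertices of the root span at least $\binom j2$ edges and $\binom j3$ triangles. Each one that is repeated in the root also carries an edge counted by $\ell$. Their total contribution is therefore at most the number $R$ in the following table, which also lists $a/4$.
\[
\begin{array}{c|ccccccc}
\text{shape}&[5]&[4,1]&[3,2]&[3,1,1]&[2,2,1]&[2,1,1,1]&[1,1,1,1,1]\\ \hline
a/4&0&1&3/2&7/4&2&9/4&5/2\\
R&3&7&9/2&9&13/2&17/2&15/2
\end{array}
\]

We now average over the two orders. Let $i(\sigma)\in\{0,1,2\}$ be the number of orders in which $\sigma$ introduces a vertex. Put $h(\sigma)=2i(\sigma)$ for the shape $[4,1]$, put $h(\sigma)=i(\sigma)$ for the shapes $[3,1,1]$ and $[2,2,1]$, and put $h(\sigma)=0$ otherwise. Then~(\ref{chi:eqn}) gives
\begin{equation}\label{local:eqn}
\tfrac{11}2\chi+\tfrac34n\ \leqslant\ p+\sum_\sigma\Big(\tfrac14a(\sigma)+h(\sigma)\Big)+R .
\end{equation}

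\begin{lemma}\label{pure:lem}
The right-hand side of~{\rm(\ref{local:eqn})} is at most $4n+8$.
\end{lemma}

\paragraph{Conclusion}
From~(\ref{local:eqn}) and Lemma~\ref{pure:lem} we get $22\chi+3n\leqslant16n+32$, which is (b).

\section{Proofs of the lemmas}\label{lemmas:sec}

Both proofs go by induction on branches, from the outermost ones towards the root.

\subsection{Proof of Lemma~\ref{faces:lem}}

Let $\calF$ be the family of all curves, and let $w=-3$ at every node. With $(x_1,\ldots,x_5)=(0,0,-2,-3,-3)$, we prove two statements about a branch $Z$ of size $k$.
\begin{itemize}
\item[(i)] $X(Z)\leqslant x_k$.
\item[(ii)] If $k=2$ and $X(Z)=0$, then the arcs of $Z$ identify the triangles of the two facets of the base as a single affine map between these facets would.
\end{itemize}
Both are clear for a loop. Assume them for all branches properly contained in $Z$. Then $y(\sigma)$ is bounded by column A of Table~\ref{types:tab} for every node $\sigma$ of $Z$.

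\paragraph{If the block is $2$-connected}
By column A and~(\ref{turns:eqn}), a two-sided node has $y+t/2\leqslant0$. In a sweep of kind (I), the initial node $s$ has $t/2=m$, and $z=2k$. So Proposition~\ref{sweep:prop} gives
\[
X(Z)\leqslant y(s)+m(s)-k .
\]
Column A shows that $y+m\leqslant1$ when $2\leqslant m\leqslant4$. If the block has such a node besides the base, we choose it as $s$. Then $X(Z)\leqslant 1-k$, which proves (i) and makes (ii) vacuous.

Otherwise every node of $Z$ lies in the block and has $m=5$, and we get $X(Z)\leqslant2-k$. Suppose that equality holds. Then every node after $s$ has one or four lower legs. Consider the number of edges leaving the first few nodes of the sweep. It starts at $5$, changes by $\pm3$ at each step, and ends at $k$. So $k=2$ or $k=5$, and (i) follows.

To prove (ii), let $k=2$ and $X(Z)=0$. Equality in Proposition~\ref{sweep:prop} means that each curve contained in $Z$ has exactly two turns, and each arc of $Z$ has exactly one, at its lowest node. We glue the pentachora of $Z$ together one at a time, following the sweep. We claim that no step identifies faces that were distinct before, and that every pentachoron has five distinct vertices in the resulting complex.

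The claim is clear for a node with one lower leg. Consider a node $\sigma$ with four lower legs. Each of the six corners between these legs is the only maximum of a curve, so the rest of that curve runs through earlier nodes. Hence the four facets to which $\sigma$ is glued already share the corresponding six triangles. They share them by the correct maps, since no triangle is identified non-trivially with itself. So gluing $\sigma$ creates no new identification. Any two vertices of $\sigma$ lie in one of these four facets, and are therefore distinct. This proves the claim.

The final complex has two free facets, each with four distinct vertices, and the arcs of $Z$ identify their eight triangles in pairs. Two triangles of the same facet have different vertex sets, so every arc goes from one facet to the other. The two facets therefore have the same vertices, and this gives the affine map in (ii).

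\paragraph{If the block is a bridge}
Here $X(Z)=y(\rho)$ with $m(\rho)=1$. Column A gives $y(\rho)\leqslant0$, unless $\rho$ has type $(2,2)$, both its branches have $X=0$, and $c(\rho)=4$. We exclude this case.

Let $P,Q$ and $P',Q'$ be the legs of the two branches. Since $c(\rho)=4$, each of the corners $PQ$ and $P'Q'$ is the only corner of $\rho$ on its curve, and the corners $PP'$, $PQ'$, $QP'$, $QQ'$ form two further curves.

By (ii), the first branch acts as an affine map from the facet $P$ to the facet $Q$. This map preserves their common triangle, so it fixes it pointwise. It therefore joins $PP'$ to $QP'$, and $PQ'$ to $QQ'$. In the same way, the second branch joins $PP'$ to $PQ'$, and $QP'$ to $QQ'$. So the four corners lie on a single curve, a contradiction.

\paragraph{The root}
We have $f_2-3n=y(\mathrm{root})$. By column A this is at most $4$, and it is at most $3$ unless the root has type $(5)$. If $\Gamma$ has a loop or a separating node, we take as root the node of the loop or the separating node. Its type is not $(5)$, and the lemma is proved.\qed

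\subsection{Proof of Lemma~\ref{pure:lem}}

Let $\calF$ be the family of pure curves, and put $w=a/4+h-4$. We keep the root and the sweeps of Section~\ref{end:sec}. We prove by induction that every node $\sigma$ satisfies the following.
\begin{itemize}
\item If $m\geqslant2$, then $y+t/2\leqslant0$.
\item If $m=1$, then $y\leqslant1$, and $y\leqslant0$ unless the main leg is a pure facet.
\item If $m=0$, then $y+R\leqslant8$.
\end{itemize}
The last inequality is the statement of the lemma.

Assume these inequalities for the nodes in the branches at $\sigma$. By Proposition~\ref{sweep:prop}, every such branch has $X\leqslant0$, except that a branch of size $1$ attached along a pure facet has $X\leqslant1$. We go through the shapes of $\sigma$, and use the convention that $t=0$ when $m\leqslant1$.

\paragraph{Shape $[5]$}
Here $w=-4$, and all the arcs of the branches at $\sigma$ are pure. A branch of size $k\geqslant3$ has $4$ ends below and $4(k-1)$ above, so $z\geqslant2(k-2)$. Hence every branch has $X\leqslant2-k$, and $y$ is bounded by column B of Table~\ref{types:tab}.

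Together with~(\ref{turns:eqn}) and $R=3$, this gives all the required inequalities, except for the type $(1,1,1)$. For that type, either $c=0$, so that $y\leqslant-1$ and $t/2\leqslant1$, or $c=1$, so that $y\leqslant0$ and $t=0$ by Proposition~\ref{closed:prop}.

\paragraph{Shape $[4,1]$}
Here $w=h-3$. Let $b$ be the leg opposite to the vertex that occurs once. It is the only pure facet, and the pure corners are the four corners touching $b$.

Suppose first that $h>0$. Then $b$ is a main leg, so $c=0$ and all branches have $X\leqslant0$. If $m=1$, then $h\leqslant4$ and $y\leqslant1$, and the main leg is pure, as required. If $m\geqslant2$, then $b$ is the only main leg on its side, and $h=2$. Every pure turn goes from $b$ to $b$. At least one of the four ends of $b$ leads directly to the other side, so $t\leqslant1$. Thus $y+t/2\leqslant-1/2$.

Suppose now that $h=0$. If $b$ is the leg of a branch of size $1$, then each pure curve or arc through $\sigma$ uses at least two of the four pure corners. So $c+t/2\leqslant2$, and $y+t/2\leqslant2-3+1=0$.

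Otherwise all branches have $X\leqslant0$, and $c+t\leqslant4$. At least $\min\{m,4\}$ pure corners touch a main leg, so $c\leqslant4-\min\{m,4\}$. For $m\geqslant1$ this gives $c+t/2\leqslant3$, hence $y+t/2\leqslant0$. At the root we get $y\leqslant1$ in either case, and $R=7$.

\paragraph{Shape $[3,1,1]$}
There is no pure facet, so all branches have $X\leqslant0$. There is one pure corner, between the two legs opposite to the vertices that occur once. Hence $c+t/2\leqslant1$, and $w=h-9/4$.

If $h\leqslant1$, then $y+t/2\leqslant-1/4$. If $h=2$, then either $m=1$ and the pure corner touches the main leg, or $m\geqslant2$ and it joins a lower leg to an upper leg. In both cases $c=t=0$, so $y\leqslant-1/4$. At the root $h=0$, so $y+R\leqslant-5/4+9<8$.

\paragraph{The remaining shapes}
Again all branches have $X\leqslant0$. For $[3,2]$ there is one pure corner and $h=0$, so $y+t/2\leqslant-3/2$. The other three shapes have no pure corner, so $t=0$ and $y\leqslant w$. For $[2,2,1]$ we have $w=h-2\leqslant0$. For $[2,1,1,1]$ and $[1,1,1,1,1]$ we have $w=-7/4$ and $w=-3/2$.

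At the root, where $h=0$, these four shapes give $y+R\leqslant3$, $9/2$, $27/4$ and $6$ respectively. The proof is complete.\qed

\end{document}
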